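# A short proof of the refined Gan–Gross–Prasad formula for general spin groups of low rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Emory formulated an Ichino–Ikeda conjecture for $\mathrm{GSpin}_{n+1}\times\mathrm{GSpin}_n$. She proved it for $n=2,3$, and for theta lifts when $n=4$, by reducing it to the period formulas of Waldspurger, Ichino and Gan–Ichino. We prove her theorem, with its exact constant, directly from general results on theta series and zeta integrals. None of the three period formulas is assumed.

## 1. The theorem

### Conventions

Let $F$ be a number field with adele ring $\mathbb A$. Put $\mathbb A_S=F_S\times\prod_{v\notin S}\mathcal O_v$ and $[X]=X(F)\backslash X(\mathbb A)$.

**Every adelic group of finite covolume carries the Haar measure of covolume one.** Petersson products $\langle\,,\rangle$ are mean values, taken modulo scalars. Vector spaces carry self-dual measures. Right translation is written $g\phi$.

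Representations are unitary and consist of smooth vectors. Our identities are continuous in the archimedean data, so they may be checked or quoted for vectors that are finite under a maximal compact subgroup.

The finite set of places $S$ is always large: it contains the infinite places, all data are unramified outside it, and it generates the class groups that occur. A superscript $S$ removes the Euler factors at $S$.

### The three cases

Let $V_n\subset V_{n+1}$ be quadratic spaces of dimensions $n$ and $n+1$. Put $G_i=\mathrm{GSpin}(V_i)$ and $H=G_n/\mathbb G_m=\mathrm{SO}(V_n)$. Let $\pi_i$ be irreducible cuspidal representations of $G_i(\mathbb A)$ whose central characters on $\mathbb G_m$ have product $\omega^2$. Twisting $\pi_n$ by $\omega^{-1}$ composed with the spinor norm absorbs $\omega$ from Emory's formula, so we take $\omega=1$.

The cases of [Em] are as follows. Here $D$ is a quaternion algebra with reduced norm $N$, and $E$ is an étale quadratic algebra.

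- **$n=2$.** $E$ is a field, and $G_2=E^\times\subset G_3=D^\times$.
- **$n=3$.** $G_3=D^\times\subset G_4=\{g\in D_E^\times:Ng\in\mathbb G_m\}$.
- **$n=4$.** $G_4=\{g\in \mathrm{GL}_2(E):\det g\in\mathbb G_m\}\subset G_5=\mathrm{GSp}_4$. The representation $\pi_5$ is generated by the theta lifts of a cuspidal representation $\sigma$ of $\mathrm{GO}(V)(\mathbb A)$, where $\dim V=4$.

As in [Em], $\pi_4$ is given together with a cuspidal representation $\tau$ of $D_E^\times(\mathbb A)$ or $\mathrm{GL}_2(\mathbb A_E)$. Its vectors are restrictions of forms in $\tau$, and its standard and adjoint $L$-functions are the Asai and adjoint $L$-functions of $\tau$. Cuspidal representations of quaternion algebras are assumed to have infinite-dimensional factors. This is automatic for tempered ones.

For $n=4$, let $K$ be the discriminant algebra of $V$. Then $\mathrm{GSO}(V)/\mathbb G_m=\mathcal D^\times/K^\times$ for a quaternion algebra $\mathcal D$ over $K$. We keep two hypotheses of [Em, GI].

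1. The forms in $\sigma$, restricted to $\mathrm{GSO}(V)$ and pulled back to $\mathcal D^\times$, span $\rho\oplus\rho^c$, with $\rho$ cuspidal and $\rho\not\cong\rho^c$. Here $c$ is conjugation by a reflection. (The non-isomorphism is the condition that $\sigma_v\otimes\mathrm{sgn}\cong\sigma_v$ for some $v$. No other constituent occurs, by strong multiplicity one for $\rho\boxplus\rho^c$.)
2. The base change $\tau_K$ is cuspidal and has a Jacquet–Langlands transfer $\tau'$ to $\mathcal D^\times(\mathbb A_{E\otimes K})$.

Let $\mathfrak X$ be the finite group of Hecke characters $\xi$ of $E$, trivial on $\mathbb A^\times$, with $\tau\otimes\xi\cong\tau$. The orders of the component groups, as identified in [Em], are
$$s_2=s_3=1,\qquad s_4=|\mathfrak X|,\qquad s_5=\begin{cases}2&K=F\times F,\\1&K\text{ a field.}\end{cases}$$
Put $\mathcal P(\phi)=\int_{[H]}\phi$ and
$$\mathcal L=\Delta\,\frac{L(\frac12,\pi_{n+1}\times\pi_n)}{L(1,\pi_{n+1},\mathrm{Ad})\,L(1,\pi_n,\mathrm{Ad})},$$
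where $\Delta=\zeta(2),\ \zeta_E(2),\ \zeta(2)\zeta(4)$ for $n=2,3,4$ respectively.

**Theorem.** *In each of the three cases, for $\phi\in\pi_{n+1}\otimes\pi_n$ and all sufficiently large $S$,*
$$|\mathcal P(\phi)|^2=\frac{\mathcal L^S}{2s_ns_{n+1}}\int_{H(\mathbb A_S)}\langle h\phi,\phi\rangle\,dh.\tag{1}$$
*The integral converges absolutely. Temperedness is not required.*

This is Emory's theorem. Indeed, $\mathrm{SO}(V_i)$ has Tamagawa number $2$, so passing to Tamagawa measures multiplies the left side by $4$ and the integral by $8$. For factorizable $\phi$, formula (1) then reads
$$|\mathcal P(\phi)|^2=2^{-\beta}\,\mathcal L\prod_v\alpha_v(\phi_v),\qquad 2^\beta=4s_ns_{n+1}.$$
Here $\alpha_v$ is the local integral of matrix coefficients divided by $\mathcal L_v$, and the product may be taken over any sufficiently large $S$.

### Previous work and what is new

The proof in [Em] combines Waldspurger's formula [Wa, YZZ], Ichino's triple product formula [I2], the Gan–Ichino formula [GI], and a norm formula of Hiraga–Saito [HS]. The case $n=2$ has other proofs, for example by a relative trace formula [JC]. I know of no other proof of the whole theorem.

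The seesaws used below are those of Waldspurger, Harris–Kudla [HK] and Gan–Ichino; see also [Xu]. The Fourier inversion in §4 follows Ichino's idea. The simplifications are these.

- **Normalizing the Shimizu lift.** The classical proof uses a metaplectic Eisenstein series and a ternary Siegel–Weil formula, and treats split $D$ separately. We compute one inner product in two ways, for all $D$ at once (Lemma 2). The cases $n=2,3$ then reduce to the same integral.
- **The case $n=4$.** The place-by-place comparison of $\mathrm{GO}$ with $\mathrm{GSO}$ and the explicit local theta lifts are replaced by one average over reflections and one application of Fubini's theorem.
- **Constants and convergence.** We never factor a theta lift or a Petersson product, so there are no local pairings or constants to normalize. The Hiraga–Saito formula becomes a short Fourier expansion. The decay bound (3) serves in every case.

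The results we assume are listed in §2, together with the zeta integral (8). None of them evaluates a period $\mathcal P$. One is the Rallis inner product formula, whose relevant cases Gan and Ichino had to prove themselves. I claim no simplification of that formula.

## 2. Standard tools

Fix a nontrivial character $\psi$ of $F\backslash\mathbb A$. Write
$$n(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\quad m(a)=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\quad d(\nu)=\begin{pmatrix}1&0\\0&\nu\end{pmatrix},\quad U=\{n(b)\}.$$

Let $(V,q)$ have even dimension $m$ and discriminant character $\chi_V$. Pairs $(g,h)\in\mathrm{GSp}_{2r}\times\mathrm{GO}(V)$ with the same similitude $\nu$ act unitarily on $\mathcal S(V(\mathbb A)^r)$ by the Weil representation $\Omega$. We have
$$\Omega(d(\nu),h)\Phi(x)=|\nu|^{-mr/4}\Phi(h^{-1}x),$$
and, for $r=1$,
$$\Omega(n(b))\Phi(x)=\psi(bq(x))\Phi(x),\qquad \Omega(m(a))\Phi(x)=\chi_V(a)|a|^{m/2}\Phi(ax).$$
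If $B/F$ is étale of degree $r$, then $(B^2,\mathrm{tr}\circ\det)$ is symplectic. The Weil representations over $F$ and over $B$ (for $\psi\circ\mathrm{tr}$) agree on their common subgroup.

Let $X,Y$ be the two similitude groups in either order, with isometry groups $X_1,Y_1$. The kernel $\theta(x,y;\Phi)$ is the sum of $\Omega(x,y)\Phi$ over $V(F)^r$. The lift of a cusp form $\varphi$ on $X$ is
$$\theta(\varphi,\Phi)(y)=\int_{[X_1]}\theta(x_1x,y;\Phi)\varphi(x_1x)\,dx_1,\qquad\nu(x)=\nu(y).$$
It satisfies $y\,\theta(\varphi,\Phi)=\theta(x\varphi,\Omega(x,y)\Phi)$.

A superscript $+$ restricts the similitude to $\mathbb A^+=\nu(\mathrm{GO}(V)(\mathbb A))$. For $m=4$, the group $F^\times\mathbb A^+=\ker\chi_V$ has index $k\in\{1,2\}$ in $\mathbb A^\times$. Also $F^\times\cap\mathbb A^+=\nu(\mathrm{GO}(V)(F))$, by Hasse–Minkowski. Lifts to $\mathrm{GSp}(\mathbb A)^+$ are extended by left $\mathrm{GSp}(F)$-invariance and then by zero.

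**(T1) Forms on $\mathrm{GL}_2$ and $D^\times$.** We use the Jacquet–Langlands correspondence and multiplicity one. For $f$ in a cuspidal representation of $\mathrm{GL}_2(\mathbb A)$, put
$$W_f(g)=\int_{F\backslash\mathbb A}f(n(b)g)\psi(b)\,db,\qquad\kappa_f(y)=W_f(d(y)^{-1}).$$
Every function in $C_c^\infty(F_S^\times)$ is $\kappa_f$ for some $f$ unramified outside $S$. The Rankin–Selberg method gives (see [LM])
$$\langle f,f'\rangle=\lambda\int_{F_S^\times}\kappa_f(y)\overline{\kappa_{f'}(y)}\,\frac{dy}{|y|},\qquad\lambda=\frac{L^S(1,\mathrm{Ad})}{\zeta^S(2)}.\tag{2}$$

Put $\|x\|_v=\max|x_{ij}|_v/|Nx|_v^{1/2}$ if $D_v$ is split, and $\|x\|_v=1$ otherwise. Let $\|x\|$ be the product over the places under consideration. The set $\{\|x\|_v\le t\}$ has volume $O(t^2)$ modulo the centre.

The bound $7/64<1/8$ towards the Ramanujan conjecture [BB] gives, at each place,
$$W_f(m(a)g_0)\ll|a|^{3/4}(1+|a|)^{-C},\qquad\langle x\phi,\phi'\rangle\ll\|x\|^{-3/4}.\tag{3}$$
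Here $C$ is arbitrary, $g_0$ lies in a compact set, and $\phi,\phi'$ lie in a cuspidal representation of $D^\times(\mathbb A)$.

**(T2) Identification of lifts** [Sh, Co, Ro]. Let $(a,b)\in D^\times\times D^\times$ act on $(D,N)$ by $x\mapsto axb^{-1}$. Let $\pi$ be cuspidal on $D^\times$, with transfer $\pi^*$ to $\mathrm{GL}_2$. The lifts of $\pi^*$ to $\mathrm{GSO}(D)$ span $\pi\otimes\bar\pi$. Conversely, integrating $\pi\otimes\bar\pi$ against $\bar\theta$ over $[\mathrm{SO}(D)]$ gives forms in $\pi^*$.

In the case $n=4$, the lifts of $\tau$ to $\mathrm{GO}(V_E)$ are cuspidal, and their restrictions to $\mathrm{GSO}(V_E)$ lie in $\tau'$. The unramified parameters of $\pi_5$ are induced from those of $\rho$, and
$$L^S(s,\pi_5,\mathrm{Ad})=L^S(s,\rho,\mathrm{Ad})\,L^S(s,\sigma,\mathrm{std}).$$

**(T3) The central Siegel–Weil formula** [KR, I1; HK, Theorem 4.1]. Let $m=r+1$, with $V$ not a hyperbolic plane. Take a holomorphic Siegel section equal to $g\mapsto\Omega(g)\Phi(0)$ at the central point $s=0$. Its Eisenstein series on $\mathrm{Sp}_{2r}$ is holomorphic there, with value
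$$2\int_{[\mathrm O(V)]}\theta(g,h;\Phi)\,dh.$$
For isotropic $V$, one first applies to $\Phi$ a Hecke operator of $\mathrm O(V_v)$ of total mass one, which makes $\theta$ rapidly decreasing in $h$.

**(T4) The Rallis inner product formula** [GQT, Theorem 11.3]. Let $m=4$. Let $\varphi,\varphi'$ lie in an irreducible cuspidal representation of $X_1(\mathbb A)$ whose lift to $Y_1$ is cuspidal. Then
$$\langle\theta(\varphi,\Phi),\theta(\varphi',\Phi')\rangle=a^S\int_{X_1(\mathbb A_S)}\langle\Omega(x)\Phi,\Phi'\rangle\langle x\varphi,\varphi'\rangle\,dx,\tag{4}$$
where
$$a=\frac{L(1,\mathrm{Ad}\otimes\chi_V)}{\zeta(2)L(2,\chi_V)}\ \text{ for }\mathrm{SL}_2\to\mathrm O(V),\qquad a=\frac{L(1,\mathrm{std})}{\zeta(2)\zeta(4)}\ \text{ for }\mathrm O(V)\to\mathrm{Sp}_4.$$
In our applications $a^S$ is finite. The integral converges absolutely by (3) and the following elementary bound. Suppose a split torus element $x$ has eigenvalues of absolute values $c_i^{\pm1}$, with $c_i\ge1$, on $V\otimes F^{2r}$. In a suitable Schrödinger model it acts by rescaling coordinates, so
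$$\langle\Omega(x)\Phi,\Phi'\rangle\ll\prod_i c_i^{-1/2}.\tag{5}$$

**(T5) Local facts.** We use Howe duality [Ho, GT] and two non-occurrence results of Rallis, Kudla–Rallis and Przebinda. See [SZ] for all local fields.

- **(a)** If $r<m$, every $\mathrm{SO}(V_v)$-invariant continuous functional on $\mathcal S(V_v^r)$ is $\mathrm O(V_v)$-invariant.
- **(b)** Non-isometric four-dimensional spaces with the same discriminant give Weil representations of $\mathrm{Sp}_4(F_v)$ with no common irreducible quotient.

**Lemma 1.** *Formula (4) holds for cuspidal representations of $X$ with cuspidal lift, if both Petersson products are means over the $+$ parts. Suppose moreover that $X=\mathrm{GL}_2$ and that $\chi_V$ is not a nontrivial self-twist of the representation. Then these means equal the Petersson products on $\mathrm{GL}_2$ and on $\mathrm{GSO}(V)$.*

*Proof.* The restrictions of $\varphi,\varphi'$ to $X_1$ lie in a finite sum of irreducible representations with the same $a^S$. Formula (4) extends to this sum. On an isotypic part this follows by polarization, and between non-isomorphic parts both sides vanish by Howe duality.

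Apply (4) to the data translated by an $\mathbb A_S$-point $(x_0,y_0)$, and conjugate the variable of integration by $x_0$. This gives
$$\langle y_0\theta,y_0\theta'\rangle_{Y_1}=a^S\int\langle\Omega(x)\Phi,\Phi'\rangle\langle x_0x\varphi,x_0\varphi'\rangle_{X_1}dx.$$
Average over $\nu(x_0)$ in the compact group $\mathbb A^+/(F^\times\cap\mathbb A^+)\mathbb A^{\times2}$. Since $S$ is large, every class is represented. This proves the first claim.

For $\mathrm{GL}_2$ with $\chi_V\ne1$, the $+$ mean is $\langle(1+\chi_V\circ\det)f,f'\rangle=\langle f,f'\rangle$. Finally, the mean of $\theta\overline{\theta'}$ over $\mathrm{GSO}(V)$ is an $\mathrm{SO}(V)(\mathbb A)$-invariant functional of $\Phi\otimes\overline{\Phi'}\in\mathcal S(V(\mathbb A)^2)$. By (T5a) it is $\mathrm O(V)(\mathbb A)$-invariant, so it equals the mean over $\mathrm{GO}(V)$. ∎

## 3. Normalizing the Shimizu lift

Let $f\in\pi^*$ and $A=\theta(f,\Phi)\in\pi\otimes\bar\pi$. Identify $x\in D^\times$ with $(x,1)\in\mathrm{GSO}(D)$. For $x\in D^\times(\mathbb A_S)$ put
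$$t_A(x)=\int_{[PD^\times]}A(bx,b)\,db,$$
$$c(x)=\int_{U(\mathbb A_S)\backslash\mathrm{SL}_2(\mathbb A_S)}W_f(g)\,\Omega(g,x)\Phi(1)\,dg_1,\qquad g=g_1d(Nx).$$
Note that $t_{\phi\otimes\overline{\phi'}}(x)=\langle x\phi,\phi'\rangle$.

Modulo scalars we may keep $Nx$ in a compact set. The Iwasawa decomposition and (3) then bound the local factor of $c(x)$, with absolute values inside the integral, by
$$\int_{F_v^\times}|a|^{3/4}(1+|a|\,\|x\|_v)^{-C}\,d^\times a\ll\|x\|_v^{-3/4}.\tag{6}$$

We need one comparison of measures. The norm-one group $D^1$ has Tamagawa number one, and $D^1(\mathcal O_v)$ has Tamagawa volume $\zeta_v(2)^{-1}$ for $v\notin S$. Hence, choosing $x_y\in D_S$ of norm $y$,
$$\int_{D_S}u(x)\frac{dx}{|Nx|}=\zeta^S(2)\int_{N(D_S^\times)}\int_{D^1(\mathbb A_S)}u(x_yx_1)\,dx_1\,dy.\tag{7}$$

**Lemma 2.** *We have $t_A=\lambda c$.*

*Proof.* By equivariance it suffices to prove this at $x=1$. Take a second lift $A'=\theta(f',\Phi')$, with data unramified outside $S$, such that
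$$\Phi'_S\in C_c^\infty(D_S^\times),\qquad\kappa_{f'}\in C_c^\infty(N(D_S^\times)).$$
Put $w(x)=\overline{\Phi'(x)\kappa_{f'}(Nx)}$. This can be any test function supported near $1$. We compute $\langle A,A'\rangle$ twice.

*First computation.* Apply Lemma 1, where $a^S=\lambda/\zeta^S(2)$, and integrate over $U$ first. The element $n(b)$ multiplies $\Phi(x)$ by $\psi(bNx)$ and $\kappa_f(y)$ by $\psi(-by)$. So (2) and Fourier inversion set $y=Nx$:
$$\langle A,A'\rangle=\frac{\lambda^2}{\zeta^S(2)}\int_{D_S}w(x)\left[\int_{U(\mathbb A_S)\backslash\mathrm{SL}_2(\mathbb A_S)}W_f(d(Nx)^{-1}g)\,\Omega(g)\Phi(x)\,dg\right]\frac{dx}{|Nx|}.$$
The inversion is valid because $N$ is a submersion on the compact support of $\Phi'_S$. By (3), the bracket converges absolutely and uniformly on that support. It is therefore continuous, and at $x=1$ it equals $c(1)$.

*Second computation.* Changing the order of integration gives $\langle A,A'\rangle=\langle f_A,f'\rangle$, where
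$$f_A(g)=\int_{[\mathrm{SO}(D)]}A(h_1h)\,\overline{\theta(g,h_1h;\Phi')}\,dh_1,\qquad\nu(h)=\det g.$$
This form lies in $\pi^*$ by (T2).

Its Whittaker coefficient retains the terms of $\theta$ of norm $1$. These form one orbit of $\mathrm{SO}(D)=PD^\times\ltimes D^1$, and the stabilizer of $1$ is $PD^\times$. Unfolding gives
$$\kappa_{f_A}(y)=|y|\int_{D^1(\mathbb A_S)}\overline{\Phi'(x_yx_1)}\;t_A\big((x_yx_1)^{-1}\big)\,dx_1 .$$
By (2) and (7),
$$\langle A,A'\rangle=\frac{\lambda}{\zeta^S(2)}\int_{D_S}w(x)\,t_A(x^{-1})\frac{dx}{|Nx|}.$$
Since $w$ is arbitrary near $1$, the two computations give $t_A(1)=\lambda c(1)$. ∎

Related ideas occur in Watson's use of adjointness for newforms [Wt] and in Sakellaridis's local interpretation of the Rallis formula [Sa].

## 4. The toric and trilinear formulas

Let $\pi$ be cuspidal on $D_B^\times(\mathbb A)$, in one of two situations.

1. $B=F$ and $\widetilde T=E^\times\subset D^\times$, where $E$ is a field with quadratic character $\eta$. Let $\chi$ be a Hecke character of $E$, and put $\ell=L(\frac12,\pi\times\chi)/L(1,\eta)$.
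2. $B$ is étale cubic, $\widetilde T=D^\times$ and $\chi=1$. Put $\ell=L(\frac12,\pi,\otimes^3)/\zeta(2)$, using the degree eight triple product $L$-function.

Assume that $\pi\otimes\chi$ is trivial on $\mathbb A^\times$. Put $T=\widetilde T/\mathbb G_m$ and $\lambda=L^S(1,\pi,\mathrm{Ad})/\zeta_B^S(2)$.

**Proposition 3.** *For $\phi,\phi'\in\pi$,*
$$\int_{[T]}\phi\chi\cdot\overline{\int_{[T]}\phi'\chi}=\frac{\ell^S}{2\lambda}\int_{T(\mathbb A_S)}\chi(x)\langle x\phi,\phi'\rangle\,dx.$$

*Proof.* Both sides are linear in $A=\phi\otimes\overline{\phi'}$, so by (T2) we may replace $A$ by $\theta(f,\Phi)$. Call the left side $J$. Put
$$R=\{(g,x)\in\mathrm{GL}_2(B)\times\widetilde T:\det g=Nx\}/\mathbb G_m,$$
$$Z=\int_{U(\mathbb A_S)\backslash R(\mathbb A_S)}W_f(g)\chi(x)\,\Omega(g,x)\Phi(1)=\int_{T(\mathbb A_S)}\chi(x)c(x)\,dx.$$
These integrals converge absolutely by (6). The majorant is $\|x\|^{-3/4}$ on a torus in case 1, and $\|x\|^{-9/4}$ on $PD^\times$ in case 2. By Lemma 2, applied to each factor of $B$, it remains to prove
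$$J=\tfrac12\ell^SZ.$$

**Case 1.** Write $D=E\oplus Ej$ orthogonally. We have
$$J=\int_{[T]}\chi(x)\int_{[T]}A(bx,b)\,db\,dx.$$
The elements $(b,b)$ fix $E$ and run through $\mathrm{SO}(Ej)$. Apply (T3) and (T5a) to $Ej$. Then $2J$ is the value at $s=0$ of
$$\int_{[R]}f(g)\chi(x)\sum_{\gamma\in Q(F)\backslash\mathrm{SL}_2(F)}\ \sum_{e\in E}\Omega(\gamma g,x)\Phi(e)\,\delta(\gamma g)^s.$$
Here $Q$ is the Borel subgroup, and $\delta$ is the Iwasawa height with $\delta(\mathrm{diag}(a,d))=|a/d|$.

Unfold for large $\mathrm{Re}\,s$. The term $e=0$ vanishes by cuspidality. The upper triangular subgroup of $R(F)$, modulo $U(F)$, permutes the other terms simply transitively. We obtain
$$\int_{U(\mathbb A)\backslash R(\mathbb A)}W_f(g)\chi(x)\,\Omega(g,x)\Phi(1)\,\delta(g)^s.$$
The factor at $v\notin S$ is the classical Rankin–Selberg series
$$\sum_{y}W_v(\mathrm{diag}(Ny,1))\,\chi_v(\bar y)\,|Ny|^s=\frac{L_v(s+\frac12,\pi\times\chi)}{L_v(2s+1,\eta)},$$
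where $y$ runs over the integral elements of $E_v^\times$ modulo units.

For $\mathrm{Re}\,s\ge0$, the function $W_f\delta^s$ still satisfies (3). So the integral over $\mathbb A_S$ converges there, locally uniformly. At $s=0$ it equals $Z$, as required.

**Case 2.** Let $G=\{g\in\mathrm{GL}_2(B):\det g\in\mathbb G_m\}/\mathbb G_m\subset\mathrm{PGSp}_6$. Consider the Lagrangian
$$\Lambda=\{(u,v)\in B^2:u\in F,\ \mathrm{tr}\,v=0\}.$$
Its Siegel–Weil section is obtained from evaluation at $0$ by a partial Fourier transform:
$$\mathfrak f_0(d(\nu)g_1)=|\nu|^{-1}\int_{D(\mathbb A)}\Omega(g_1)\Phi(x)\,dx,\qquad g_1\in\mathrm{Sp}_6(\mathbb A).$$
Extend it to a standard section $\mathfrak f_s$, with Eisenstein series $\mathcal E_s$. By (T3),
$$2\int_{[\mathrm O(D)]}\theta(f,\Phi)=\int_{[\mathrm{SL}_2(B)]}f\,\mathcal E_0.$$
This includes split $D$: both sides are $\mathrm O(D)(\mathbb A)$-invariant in $\Phi$, so the regularizing operator changes neither. By (T5a) we may replace $\mathrm O(D)$ by $\mathrm{SO}(D)$. Averaging over similitudes, as in Lemma 1, gives $2J=\int_{[G]}f\mathcal E_0$.

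Put $U_0=\{n(b):\mathrm{tr}\,b=0\}$. The unfolding and unramified calculation of Garrett and Piatetski-Shapiro–Rallis ([PSR]; see also [HK, §1]) state that, for large $\mathrm{Re}\,s$,
$$\int_{[G]}f\mathcal E_s=\frac{L^S(s+\frac12,\pi,\otimes^3)}{\zeta^S(2s+2)\,\zeta^S(4s+2)}\int_{U_0(\mathbb A_S)\backslash G(\mathbb A_S)}W_f\,\mathfrak f_s.\tag{8}$$

We check that the last integral converges absolutely for $t=\mathrm{Re}\,s\ge0$. At a place $v$, put $|a|_B=|N_{B/F}a|_v$, and let $\|a\|$ be a vector space norm on $B_v$. Then $|a|_B\ll\|a\|^3$. The element $n(b)m(a)$ sends a generator of $\wedge^3\Lambda$ to a vector of size comparable to
$$\max(|\mathrm{tr}\,b|,\|a\|^2)/|a|_B.$$
The section is bounded by a constant times the $(-2t-2)$-th power of this size. Its absolute integral over $\mathrm{tr}\,b$ is therefore
$$\ll|a|_B^{2t+2}\|a\|^{-4t-2}\ll|a|_B^{4/3+2t/3}.$$
Now use (3) and the Iwasawa measure $|a|_B^{-2}d^\times a$. Convergence follows from $\frac43+\frac34>2$.

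Set $s=0$ and integrate over $U_0\backslash U$. If $\det g=Nx_0$, then
$$W_f(n(b)g)\,\mathfrak f_0(n(b)g)=W_f(g)\int_{D(\mathbb A)}\psi\big(\mathrm{tr}(b)(Nx-1)\big)\,\Omega(g,x_0)\Phi(x)\,dx.$$
By Fourier inversion and (7), its integral over $\mathrm{tr}\,b$ is
$$\zeta^S(2)\,W_f(g)\int_{D^1(\mathbb A_S)}\Omega(g,x_1x_0)\Phi(1)\,dx_1.$$
If $\det g$ is not a norm, the same inversion gives an integral over the empty fibre $Nx=(\det g)^{-1}$, hence $0$.

Thus the last integral in (8) equals $\zeta^S(2)Z$ at $s=0$. Hence $2J=\ell^SZ$. ∎

## 5. Proof of the theorem for $n=2,3$

For $n=2$ we have $L(s,\pi_2,\mathrm{Ad})=L(s,\eta)$. So $\ell^S/\lambda=\mathcal L^S$, and case 1 of Proposition 3 is (1).

The next lemma is the special case of [HS, Remark 4.20] that we need.

**Lemma 4.** *Every form in $\pi_4$ is the restriction of an $\mathfrak X$-invariant form in $\tau$. On such forms, restriction multiplies the Petersson product by $s_4$.*

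*Proof.* Let $\widetilde G=D_E^\times$, and consider the compact abelian group
$$C=\widetilde G(\mathbb A)/\mathbb A_E^\times\widetilde G(F)G_4(\mathbb A).$$
Its characters are the $\xi\circ N$, where $\xi$ is a Hecke character of $E$ with $\xi^2=1$ and $\xi|_{\mathbb A^\times}=1$.

For $f,f'\in\tau$, the locally constant function $x\mapsto\langle xf,xf'\rangle_{G_4}$ on $C$ has Fourier coefficients $\langle\xi f,f'\rangle_{\widetilde G}$. These vanish unless $\xi\in\mathfrak X$. Therefore
$$\langle f,f'\rangle_{G_4}=\sum_{\xi\in\mathfrak X}\langle\xi f,f'\rangle_{\widetilde G}.$$
By multiplicity one, multiplication by $\xi\in\mathfrak X$ preserves $\tau$. Averaging over $\mathfrak X$ does not change restrictions to $G_4$. Both claims follow. ∎

For $n=3$, apply case 2 of Proposition 3 with $B=F\times E$ and $\pi=\pi_3\otimes\tau$. Again $\ell^S/\lambda=\mathcal L^S$, and Lemma 4 supplies the factor $1/s_4$. This proves (1).

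## 6. Proof of the theorem for $n=4$

Put $\Theta=\theta(\varphi,\Phi)$ and $\Theta'=\theta(\varphi',\Phi')$, with $\varphi,\varphi'\in\sigma$. For $f,f'\in\tau$ we shall prove
$$\mathcal P(\Theta\otimes f)\overline{\mathcal P(\Theta'\otimes f')}=\frac{\mathcal L^S}{2s_5}\int_{H(\mathbb A_S)}\langle g\Theta,\Theta'\rangle\langle gf,f'\rangle\,dg,\tag{9}$$
where the last Petersson product is on $\mathrm{GL}_2(\mathbb A_E)$.

This suffices. Both sides are $H(\mathbb A_S)$-invariant in each argument. The $G_4(\mathbb A)$-translates of the lifts span $\pi_5$, because $\nu(G_4(\mathbb A))=\mathbb A^\times$. Lemma 4 then turns (9) into (1).

Put $M=\mathrm{GO}(V)/\mathbb G_m$ and
$$R=\{(g,h)\in G_4\times\mathrm{GO}(V):\det g=\nu(h)\}/\mathbb G_m.$$
The group $R(\mathbb A)$ is an extension of $M(\mathbb A)$ by $\mathrm{SL}_2(\mathbb A_E)$. It is also an extension of $H(\mathbb A)^+$ by $\mathrm O(V)(\mathbb A)$. The same holds for rational points, so the covolume-one measures are compatible with both extensions. The measure of $H(\mathbb A)$ gives $H(\mathbb A)^+$ covolume $1/k$.

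We show that both sides of (9) are the same multiple of
$$I=\int_{R(\mathbb A_S)}\langle\Omega(g,h)\Phi,\Phi'\rangle\,\langle h\varphi,\varphi'\rangle\,\langle gf,f'\rangle.$$

**Step 1: $I$ converges absolutely.** Work at one place $v$. By the Cartan decomposition we may take $g$ and $h$ in split tori of the isometry groups. Let their eigenvalues have absolute values $b_1^{\pm1},b_2^{\pm1}$ and $a_1^{\pm1},a_2^{\pm1}$, with $b_j\ge1$ and $a_1\ge a_2\ge1$.

Taking products over the places of $E$ and $K$ above $v$, we have $\|g\|\asymp b_1b_2$ and $\|h\|\asymp a_1$. By (5), the first factor of the integrand is
$$\ll\prod_{i,j}\max(a_i,b_j)^{-1}\le\prod_j\big(a_1^{2/3}b_j^{1/3}\cdot b_j\big)^{-1}\asymp(\|g\|\,\|h\|)^{-4/3}.$$
By (3), the other two factors contribute $(\|g\|\,\|h\|)^{-3/4}$. Convergence follows again from $\frac43+\frac34>2$.

**Step 2: the seesaw.** Let $u=\theta(f,\Phi)$, a cusp form on $\mathrm{GO}(V_E)$, and put $\Psi=\varphi\otimes u$. Define $u'$ and $\Psi'$ likewise. Integrating $\theta(g,h;\Phi)\varphi(h)f(g)$ over $[R]$ in the two orders gives
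$$\mathcal P(\Theta\otimes f)=\frac1k\int_{[M]}\Psi.\tag{10}$$

**Step 3: the trilinear formula on $M$.** The identity component of $M$ is $M^\circ=\mathcal D^\times/K^\times$. Apply Proposition 3 to $\rho\otimes\tau'$ over each factor of $K$. Each factor contributes $\frac12$, so the total constant is $\mathcal L_K^S/(2s_5)$, where
$$\mathcal L_K=\frac{\zeta_{E\otimes K}(2)\,L(\frac12,\rho\otimes\tau_K,\otimes^3)}{L(1,\rho,\mathrm{Ad})\,L(1,\tau_K,\mathrm{Ad})}.$$
We claim that the formula holds on $M$ with the same constant:
$$\int_{[M]}\Psi\cdot\overline{\int_{[M]}\Psi'}=\frac{\mathcal L_K^S}{2s_5}\int_{M(\mathbb A_S)}\langle h\Psi,\Psi'\rangle\,dh.\tag{11}$$

Choose a rational reflection $\epsilon$, and give $\Gamma=\prod_v\{1,\epsilon\}$ its probability measure. Then $M(\mathbb A)=M^\circ(\mathbb A)\rtimes\Gamma$, and its covolume-one measure is $2\,dh^\circ d\gamma$.

Average $\Psi$ over the diagonal action of $\Gamma$, and restrict to $\mathrm{GSO}(V)\times\mathrm{GSO}(V_E)$. Write the result as
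$$\Psi^\natural=\Psi_1+\Psi_2\in(\rho\otimes\tau')\oplus(\rho^c\otimes\tau').$$
It is invariant under conjugation by $\epsilon$, which therefore interchanges $\Psi_1$ and $\Psi_2$. Hence
$$\int_{[M]}\Psi=\int_{[M^\circ]}\Psi^\natural=2\int_{[M^\circ]}\Psi_1.$$

Write $\langle\,,\rangle_\circ$ for Petersson products on identity components. By Lemma 1, $\langle\gamma u,\gamma u'\rangle_\circ=\langle u,u'\rangle$ for every $\gamma\in\Gamma$. It follows that
$$\langle h\Psi,\Psi'\rangle=\int_\Gamma\langle\gamma h\Psi,\gamma\Psi'\rangle_\circ\,d\gamma.$$
Since $\rho$ and $\rho^c$ are orthogonal,
$$\int_{M(\mathbb A_S)}\langle h\Psi,\Psi'\rangle=2\int_{M^\circ(\mathbb A_S)}\langle h\Psi^\natural,\Psi'^\natural\rangle_\circ=4\int_{M^\circ(\mathbb A_S)}\langle h\Psi_1,\Psi_1'\rangle_\circ.$$
Thus (11) is four times the formula of Proposition 3 for $\Psi_1,\Psi_1'$.

**Step 4: integrating $I$ in two orders.** Let $a_\tau$ and $a_\sigma$ be the constants in (4) for the lifts of $\tau$ and $\sigma$. Integrating first over $\mathrm{SL}_2(E)$ and using Lemma 1 gives
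$$\int_{M(\mathbb A_S)}\langle h\Psi,\Psi'\rangle\,dh=a_\tau^S\,I.\tag{12}$$

Next, $\langle g\Theta,\Theta'\rangle=0$ unless $\nu(g)\in\mathbb A^+$. Indeed, otherwise $\nu(g)_vV_v\not\cong V_v$ at some place $v$. The $\mathrm{Sp}_4(F_v)$-constituents generated by $g\Theta$ and by $\Theta'$ are quotients of the Weil representations of these two spaces. They are disjoint by (T5b).

The Petersson product of two lifts to $\mathrm{GSp}_4$ is $1/k$ times their $+$ mean. The measure on $H(\mathbb A)^+$ contributes another factor $1/k$. So integrating $I$ first over $\mathrm O(V)$ and using Lemma 1 gives
$$\int_{H(\mathbb A_S)}\langle g\Theta,\Theta'\rangle\langle gf,f'\rangle\,dg=\frac{a_\sigma^S}{k^2}\,I.\tag{13}$$
The left side converges absolutely by Step 1. Also $a_\sigma^S\neq0$, because $\pi_5\ne0$.

Equations (10)–(13) give (9) with $\mathcal L_K^Sa_\tau^S/a_\sigma^S$ in place of $\mathcal L^S$.

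**Step 5: the $L$-values.** We have
$$a_\tau=\frac{L(1,\tau,\mathrm{Ad}\otimes\chi_{V_E})}{\zeta_{E\otimes K}(2)},\qquad a_\sigma=\frac{L(1,\sigma,\mathrm{std})}{\zeta(2)\zeta(4)}.$$
Outside $S$, (T2) and the inductivity of $L$-factors give
$$\begin{aligned}
L(s,\rho\otimes\tau_K,\otimes^3)&=L(s,\pi_5\times\pi_4),\\
L(s,\tau_K,\mathrm{Ad})&=L(s,\pi_4,\mathrm{Ad})\,L(s,\tau,\mathrm{Ad}\otimes\chi_{V_E}),\\
L(s,\rho,\mathrm{Ad})\,L(s,\sigma,\mathrm{std})&=L(s,\pi_5,\mathrm{Ad}).
\end{aligned}$$
Therefore $\mathcal L_K^Sa_\tau^S/a_\sigma^S=\mathcal L^S$. This proves (9), and with it the theorem. ∎
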